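\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\newcommand{\pt}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Reguli, Hankel matrices and a theorem of\\ Lavrauw and Zanella}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under field reduction, a $q$-subline $b$ of $\PG(1,q^n)$ and a point
$\Theta\notin b$ become a regulus and an external $(n-1)$-subspace of
$\PG(2n-1,q)$. Lavrauw and Zanella proved that every $n$-subspace through the
latter meets the regulus in a normal rational curve of order $\min\{q,h\}$,
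where $h$ is the degree of $\Theta$ over $b$. A self-contained proof is given
here, for all $q$ and $n$. It consists of one triangular change of coordinates,
after which the intersection is the set of $2\times h$ Hankel matrices of rank
one. The same argument gives the order when the external subspace is arbitrary.

A.M.S. CLASSIFICATION: 51E20
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $n\ge2$, $F=\F_q$ and $L=\F_{q^n}$. A non-zero vector $v\in L^2$
defines a point $\pt vL$ of $\PG(1,q^n)$ and a point $\pt vF$ of $\PG(2n-1,q)$.
Viewed as a vector space over $F$, a point $P$ of $\PG(1,q^n)$ is an
$(n-1)$-subspace $\cF(P)$ of $\PG(2n-1,q)$; the map $\cF$ is called field
reduction. The images of the points of a $q$-subline $b$ form a regulus, and
their union $\tilde\cF(b)$ is a Segre variety $\cS_{n-1,1,q}$.

The subject of this note is the central result of Lavrauw and Zanella in
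\cite{LaZa}, their Theorem 3.3, which describes the intersection of
$\tilde\cF(b)$ with an $n$-subspace through $\cF(\Theta)$, for $\Theta\notin b$.
Their results on Desarguesian spreads and on clubs are derived from it, as is
their refinement of the work of Barwick and Jackson \cite{BaJa} on the
Andr\'e-Bruck-Bose representation. The original proof combines a lemma adapted
from Burau \cite{Burau} with a theorem on the inverse of a line
\cite[Theorem 5]{LaZaInv}. The latter depends in turn on the description of
affine chains as normal rational curves, due to Havlicek and Herzer
\cite{Ha83,He85,He95}. The shortest earlier argument known to the author is
that of Rottey, Sheekey and Van de Voorde \cite[Theorem 3.6(i)]{RSV}, who assume
$q\ge n$ and parametrise the curve by means of the norm. Here the points of the
intersection are not computed. Instead, coordinates are chosen in which its
equations are the standard equations of a normal rational curve.

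Section \ref{sec:nrc} recalls these equations. In Section \ref{sec:main} the
theorem is proved (Theorem \ref{thm:main}), and the proof is compared with the
earlier ones. Section \ref{sec:ext} extends it to any $(n-1)$-subspace disjoint
from a regulus. Only elementary linear algebra is assumed. The two devices used
are classical: the determinantal equations of the curve
\cite[Lecture 1]{Harris}, and the change of coordinates that brings a linear
system with one input to controller form \cite[Section 6.4]{AnMi}. The
contribution of this note is the observation that they suffice.

\section{Normal rational curves and Hankel matrices}\label{sec:nrc}

For $d\ge1$ let
\[
  \cN_d=\{\pt{(1,a,\ldots,a^d)}F\mid a\in F\}\cup\{\pt{(0,\ldots,0,1)}F\}
  \subseteq\PG(d,q).
\]
A \textit{copy} of $\cN_d$ is its image under an injective $F$-linear map
defined on $F^{d+1}$. For $d\le q$, a \textit{normal rational curve of order}
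$d$ is a copy of $\cN_d$. Thus, as in \cite{LaZa,LaZaInv}, a curve is a set of
points, and its order is the dimension of its span. The next lemma is well known.

\begin{lemma}\label{lem:nrc}
  Let $d\ge1$.
  \begin{itemize}
  \item[(i)] A point $\pt{(c_0,\ldots,c_d)}F$ belongs to $\cN_d$ if and only if
  the Hankel matrix
  \begin{equation}\label{eq:hankel}
    \begin{pmatrix}c_0&c_1&\ldots&c_{d-1}\\ c_1&c_2&\ldots&c_d\end{pmatrix}
  \end{equation}
  has rank one.
  \item[(ii)] Every copy of $\cN_d$ is a normal rational curve of order
  $\min\{q,d\}$.
  \end{itemize}
\end{lemma}
\begin{proof}
  \textit{(i)} The rank is one exactly when the first row is zero, or the second
  row is $a$ times the first for some $a\in F$. These conditions say that
  $(c_0,\ldots,c_d)$ is a multiple of $(0,\ldots,0,1)$ or of $(1,a,\ldots,a^d)$,
  respectively.

  \textit{(ii)} For $d\le q$ this is the definition. For $d\ge q$, the first $q$
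  coordinates of the vectors $(1,a,\ldots,a^d)$ form an invertible Vandermonde
  matrix, while those of $(0,\ldots,0,1)$ vanish. So both $\cN_d$ and $\cN_q$
  consist of $q+1$ independent points, and $\cN_d$ is a copy of $\cN_q$.
\end{proof}

\section{The curves determined by a subline and a point}\label{sec:main}

Given a $q$-subline $b$ of $\PG(1,q^n)$ and a point $\Theta\notin b$, take an
$L$-basis of $L^2$ with respect to which
\begin{equation}\label{eq:frame}
  b=\{\pt{(s,t)}L\mid(s,t)\in F^2\setminus\{0\}\},\qquad
  \Theta=\pt{(1,\xi)}L,\quad\xi\in L\setminus F.
\end{equation}
The \textit{degree} of $\Theta$ over $b$ is $[\Theta:b]=[F(\xi):F]$. Another such
basis replaces $\xi$ by its image under an element of $\mathrm{PGL}(2,q)$, and so
gives the same field $F(\xi)$.

The idea of the proof is that, in suitable coordinates, multiplication by $\xi$
shifts a vector one place to the left and appends a new last entry. Passing from
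$\cF(\Theta)$ to an $n$-subspace through it makes that entry arbitrary, and only
the shift remains.

\begin{theorem}[{\cite[Theorem 3.3]{LaZa}}]\label{thm:main}
  Suppose that $b$ is a $q$-subline and $\Theta\notin b$ a point of
  $\PG(1,q^n)$, and that $\cH$ is an $n$-subspace of $\PG(2n-1,q)$ through
  $\cF(\Theta)$. Then $\cH\cap\tilde\cF(b)$ is a normal rational curve of order
  $\min\{q,[\Theta:b]\}$.
\end{theorem}
\begin{proof}
  Assume (\ref{eq:frame}) and put $h=[\Theta:b]$. The map $(x,y)\mapsto y-\xi x$
  has kernel $\Theta$, so there is a $\theta\in L^*$ such that $\cH$ is defined by
  \begin{equation}\label{eq:H}
    y-\xi x\in F\theta.
  \end{equation}
  The points of $\tilde\cF(b)$ are given by the non-zero pairs $(x,y)=(sz,tz)$
  with $s,t\in F$ and $z\in L$, that is, by those with $x$ and $y$ linearly
  dependent over $F$. If such a pair satisfies (\ref{eq:H}), then
  $(t-s\xi)z\in F\theta$ with $t-s\xi\neq0$, so $z$ lies in $W=F(\xi)\theta$.
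  Hence only pairs in $W^2$ have to be considered.

  Let $\lambda:W\to F$ be the last coordinate with respect to the basis
  $\theta,\xi\theta,\ldots,\xi^{h-1}\theta$ of $W$, and for $z\in W$ put
  \begin{equation}\label{eq:coord}
    z_i=\lambda(\xi^iz),\qquad i=0,\ldots,h-1.
  \end{equation}
  The linear map $z\mapsto(z_0,\ldots,z_{h-1})$ takes this basis to
  \[
    (0,\ldots,0,1),\quad(0,\ldots,0,1,*),\quad\ldots,\quad(1,*,\ldots,*).
  \]
  So the $z_i$ are coordinates on $W$, and $F\theta$ has equations
  $z_0=\cdots=z_{h-2}=0$. Since $(\xi x)_i=x_{i+1}$ for $i\le h-2$, condition
  (\ref{eq:H}) on $(x,y)\in W^2$ becomes
  \[
    y_0=x_1,\quad y_1=x_2,\quad\ldots,\quad y_{h-2}=x_{h-1}.
  \]
  Identify $(x,y)$ with the matrix having rows $(x_i)$ and $(y_i)$. The solutions
  of these equations are precisely the matrices (\ref{eq:hankel}) with $d=h$, and
  the points of $\cH\cap\tilde\cF(b)$ are given by those of rank one. By Lemma
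  \ref{lem:nrc} they form a copy of $\cN_h$, which is a normal rational curve of
  order $\min\{q,h\}$.
\end{proof}

\begin{remark}
  In the present notation, the argument in \cite{RSV} has four steps. The point
  of $\cH$ on $\pt{(1,a)}L$ is found by inverting $a-\xi$. The denominator is
  cleared with the norm from $F(\xi)$ to $F$. The resulting products of
  conjugates $a-\xi^{q^i}$ are expanded in powers of $a$. Finally, the $h+1$
  coefficient vectors must be independent over $F$. This last fact, which
  determines the order, is stated there without further argument. (Once it is
  checked, Lemma \ref{lem:nrc}\,\textit{(ii)} extends that proof to $q<n$ as
  well.) Above, the substitution (\ref{eq:coord}) replaces all four steps, and it
  is invertible because it is triangular. Neither the conjugates of $\xi$ nor the
  coefficients of its minimal polynomial occur.
\end{remark}

\begin{remark}
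  The theorem on inversion, on which the proof in \cite{LaZa} relies, is now a
  by-product. The Hankel matrix with entries $c_i=s^{h-i}t^i$ is the pair
  $(sz,tz)$, where $z$ has coordinates $(s^{h-1},s^{h-2}t,\ldots,t^{h-1})$. By
  (\ref{eq:H}), $z$ is an $F$-multiple of $\theta/(t-s\xi)$. Therefore, in the
  projective space of $L$ over $F$, inversion maps the line through
  $\pt{\theta^{-1}}F$ and $\pt{\xi\theta^{-1}}F$ onto a copy of $\cN_{h-1}$. This
  is \cite[Theorem 5]{LaZaInv}.
\end{remark}

\section{Arbitrary subspaces disjoint from a regulus}\label{sec:ext}

The proof of Theorem \ref{thm:main} does not need the regulus and the external
subspace to lie in a common Desarguesian spread. Let $V=F^n$, and let $\cR$ be
the regulus of $\PG(2n-1,q)$ given by the subspaces $\{(sz,tz)\mid z\in V\}$ of
$V^2$, where $(s,t)\in F^2\setminus\{0\}$. An $(n-1)$-subspace $U$ disjoint from
all elements of $\cR$ has an equation $y=Ax$, where $A:V\to V$ is linear and has
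no eigenvalue in $F$. The $n$-subspaces through $U$ are
\[
  \cH_\theta:\quad y-Ax\in F\theta,\qquad\theta\in V\setminus\{0\}.
\]
That they meet $\cR$ in normal rational curves is known from
\cite[Lemma 2.1]{LaZa}. The next proposition also gives the orders.

\begin{prop}\label{prop:ext}
  Let $W$ be the vector space spanned by $\theta,A\theta,A^2\theta,\ldots$, and
  let $h$ be its dimension. Then $\cH_\theta$ meets the union of the elements of
  $\cR$ in a normal rational curve of order $\min\{q,h\}$.
\end{prop}
\begin{proof}
  For $(s,t)\in F^2\setminus\{0\}$ the map $tI-sA$ is injective on $V$ and takes
  $W$ into itself, hence onto itself. So $(tI-sA)z\in F\theta$ again implies
  $z\in W$, and only pairs in $W^2$ have to be considered. Since
  $\theta,A\theta,\ldots,A^{h-1}\theta$ is a basis of $W$, the second paragraph
  of the proof of Theorem \ref{thm:main} applies with $A$ in place of $\xi$.
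\end{proof}

\begin{remark}
  In \cite[Remark 3.5]{LaZa} a computer is used to find a solid of $\PG(7,4)$ for
  which the orders $2$ and $4$ both occur. Such examples can now be written down
  by hand. For $n=4$ and $q\ge3$, let $A$ be the direct sum of the companion
  matrices of two distinct monic irreducible quadratics over $F$. Then $h=2$ if
  $\theta$ lies in one of the two summands, and $h=4$ otherwise. By Proposition
  \ref{prop:ext} the corresponding orders are $2$ and $\min\{q,4\}$.
\end{remark}

\end{document}
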